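\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dx}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\oA}{\mathrm A}
\newcommand{\oK}{\mathrm K}
\newcommand{\oM}{\mathrm M}
\newcommand{\oN}{\mathrm N}
\newcommand{\oT}{\mathrm T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Conditioning by Gaussian elimination]{Conditioning a determinantal point process on a random sample by Gaussian elimination}
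\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Observe each point of a determinantal point process independently, with a probability depending on its position. Claeys and Glesner showed that, under a trace class condition, the unobserved points are conditionally determinantal, with an explicit kernel. We give a short proof under the same hypotheses, which allow non-Hermitian kernels. By inclusion--exclusion, each conditional correlation function is a ratio of two bordered Fredholm determinants, and two steps of Gaussian elimination evaluate this ratio. The proof needs no Palm measures, no separate treatment of the empty observation and no approximation of operators. We also prove their marking rigidity theorem in a few lines, in a stronger form which allows arbitrary deletions.

\medskip

Nous donnons une preuve courte du th\'eor\`eme de Claeys et Glesner sur les processus d\'eterminantaux conditionn\'es par un \'echantillon al\'eatoire de leurs points. Elle repose sur le principe d'inclusion--exclusion et sur deux \'etapes du pivot de Gauss. Nous renfor\c{c}ons aussi leur th\'eor\`eme de rigidit\'e, en simplifiant sa preuve.
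\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Determinantal point processes (DPPs) describe repelling particles, such as free fermions and the eigenvalues of many random matrices \cite{Macchi,Soshnikov}. Since the particles are correlated, a detector which records only some of them still tells us something about the others. Taking up a question of Dyson on imperfect spectra, Claeys and Glesner \cite{CG} made this precise. Their main theorem says that, given the recorded particles, the missing ones form a DPP with an explicit kernel. These conditional ensembles have since been used in the study of integrable equations \cite{CGRT} and of universality \cite{CS,MSZ}.

\medskip

The proof in \cite[Section 2]{CG} has three stages. The first treats the empty observation, by computing multiplicative functionals on bounded sets and passing to the limit in trace norm. The second conditions on the number of observed points, takes a reduced Palm measure of the resulting process, and compares multiplicative functionals. The third uses the theorem of Shirai and Takahashi \cite{ST} on Palm measures of DPPs to return to the empty observation. For a detector which sees exactly the points in a bounded set, the earlier argument of Bufetov, Qiu and Shamov \cite{BQS} likewise combines \cite{ST} with a theorem on multiplicative functionals \cite{Bufetov}. Karr's formula for thinned processes \cite{Karr,Rafler} can replace the second stage, but it leaves the other two in place.

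\medskip

On a finite set there is a simpler picture: conditioning a DPP on the presence or absence of a point is one step of Gaussian elimination \cite{BR,Poulson}. Our aims are:
\begin{enumerate}
\item to show that this picture proves the theorem of \cite{CG} directly and in full, with one pivot for the points which were observed and one for the absence of further observations;
\item to shorten the proof of the rigidity theorem of \cite{CG}, and to remove its hypotheses on the nature of the process and of the marking.
\end{enumerate}

\subsection{DPPs: setting and notation}

Let $\Lambda$ be a complete separable metric space, with a Borel measure $\mu$ which is finite on bounded sets. A point process $\PP$ is a probability measure on the space $\mathcal N(\Lambda)$ of counting measures $\xi$ which are finite on bounded sets. When $\xi$ is simple, we identify it with its support, and we write $\xi^{[k]}$ for the set of ordered $k$-tuples of distinct points of $\xi$. The concatenation of tuples is denoted by $\sqcup$. For a function $g$, we put
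\[
g^{\bw}=\prod_{i}g(w_i),\qquad g^{\xi}=\prod_{x\in\xi}g(x),
\]
and we let $\oM_g$ be the operator of multiplication by $g$ on $L^2(\Lambda,\mu)$.

The correlation functions $\rho$ of a simple point process are defined by
\begin{equation}\label{eq:rho}
\E\sum_{\bw\in\xi^{[k]}}f(\bw)=\int_{\Lambda^k}f(\bw)\rho(\bw)\,\dx\mu^k(\bw)
\qquad\text{for all measurable }f\geq0,
\end{equation}
with $\rho(\emptyset)=1$. The process is the DPP with kernel $K$ if $\rho(\bw)=\det K(\bw,\bw)$, where $K(\bx,\by)$ denotes the matrix $(K(x_i,y_l))_{i,l}$. As in \cite{CG}, the kernel of a locally trace class operator $\oK$ is always \emph{normalized} on the diagonal, meaning that
\begin{equation}\label{eq:diag}
\int_BK(x,x)\,\dx\mu(x)=\Tr(\oM_{1_B}\oK\oM_{1_B})\qquad\text{for all bounded Borel sets }B.
\end{equation}
We do not assume that $\oK$ is self-adjoint.

\subsection{Marking and conditioning: the main result}

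Fix a measurable function $\theta:\Lambda\to[0,1]$. Given $\xi$, each point $x\in\xi$ is observed with probability $\theta(x)$, independently of the others. Let $\xi_1$ be the set of observed points, $\PP_1^\theta$ its law, and $\xi_0=\xi\setminus\xi_1$. The \emph{conditional ensemble} $\PP^\theta_{|\bv}$ is the regular conditional law of $\xi_0$ given $\xi_1=\bv$. It exists because $\mathcal N(\Lambda)$ is Polish, and it is unique for $\PP_1^\theta$-a.e.\ $\bv$. (The Palm construction in \cite{CG} is a version of this law: for a process with exactly $m$ observed points, the identity defining the Palm measure at $m$ observed points is the identity defining the conditional law.)

For finite $\bv$ with $\det K(\bv,\bv)\neq0$, define
\begin{equation}\label{eq:Kv}
K_\bv(x,y)=K(x,y)-K(x,\bv)K(\bv,\bv)^{-1}K(\bv,y),
\qquad
\oA_\bv=\oM_{\sqrt\theta}\oK_\bv\oM_{\sqrt\theta}.
\end{equation}
In particular $K_\emptyset=K$, and we write $\oA=\oA_\emptyset$.

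\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{CG}}]\label{thm:main}
Let $\PP$ be the DPP with the kernel $K$ of a locally trace class operator $\oK$. Suppose that $\oM_{\sqrt\theta+1_B}\oK\oM_{\sqrt\theta+1_B}$ is trace class for every bounded Borel set $B$. Then $\xi_1$ is a.s.\ finite. For $\PP^\theta_1$-a.e.\ $\bv$, we have $\det K(\bv,\bv)>0$ and $\det(1-\oA_\bv)>0$, and $\PP^\theta_{|\bv}$ is the DPP on $(\Lambda,\mu)$ defined by the locally trace class operator
\begin{equation}\label{eq:op}
\oM_{1-\theta}\oK_\bv(1-\oM_\theta\oK_\bv)^{-1}.
\end{equation}
The event $\xi_1=\emptyset$ has probability $\det(1-\oA)$. If this is positive, the conclusion holds in particular for $\bv=\emptyset$.
\end{theorem}

\begin{remark}\label{rem:kernel}
As in \cite[Remark 1.3]{CG}, the inverse in \eqref{eq:op} is given by the identity
\[
(1-\oM_\theta\oK_\bv)^{-1}=1+\oM_{\sqrt\theta}(1-\oA_\bv)^{-1}\oM_{\sqrt\theta}\oK_\bv .
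\]
Should $\oK_\bv$ be unbounded, we read this on functions with bounded support. The kernel of \eqref{eq:op} is therefore $(1-\theta(x))K^\theta_{|\bv}(x,y)$, where
\begin{equation}\label{eq:kernel}
K^\theta_{|\bv}(x,y)=K_\bv(x,y)+K_\bv(x,\cdot)\sqrt\theta\;(1-\oA_\bv)^{-1}\,\sqrt\theta K_\bv(\cdot,y).
\end{equation}
Here and below, $\sqrt\theta K(\cdot,y)$ is a vector in $L^2(\Lambda,\mu)$, and $K(x,\cdot)\sqrt\theta$ is the linear functional given by integration against that function.
\end{remark}

The proof, in Section \ref{sec:cond}, is organized around the series
\begin{equation}\label{eq:j}
j(\bw)=\sum_{r=0}^\infty\frac{(-1)^r}{r!}\int_{\Lambda^r}\theta^{\by}\rho(\bw\sqcup\by)\,\dx\mu^r(\by).
\end{equation}
For a general point process, the conditional correlation functions are $(1-\theta)^{\bx}j(\bv\sqcup\bx)/j(\bv)$. For a DPP, $j(\bw)$ is the determinant of $1-\oA$ bordered by one row and one column for each point of $\bw$. Formulas \eqref{eq:Kv} and \eqref{eq:kernel} are then two successive Schur complements.

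\medskip

These ingredients have earlier sources. The series \eqref{eq:j} is the classical expression for Janossy densities \cite{Macchi}. The ratio formula appears in \cite[Theorem 2.7]{CG}, as a consequence of the Palm construction. The bordered determinant was obtained by Fuji, Kanamori and Nishigaki \cite[Section 2.3]{FKN} for random matrix kernels on an interval, and factorizations of Janossy densities in terms of the resolvent or of $K_\bv$ can be found in \cite{BS,Nishigaki,CGRT}. Our contribution is to prove the ratio formula first, by direct counting, and to apply the elimination to it. This replaces all three stages described above.

\subsection{Rigidity}

A point process is called \emph{marking rigid} \cite[Definition 1.6]{CG} if, for every measurable $\theta:\Lambda\to[0,1]$, there is a measurable $\ell:\mathcal N(\Lambda)\to\{0,1,\dots,\infty\}$ such that $\PP^\theta_{|\bv}$ a.s.\ has exactly $\ell(\bv)$ points, for $\PP_1^\theta$-a.e.\ $\bv$. Here the observation may be infinite. We write $\xi(f)=\int f\,\dx\xi$.

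\begin{theorem}\label{thm:rigid}
Let $\PP$ be a point process. Suppose that for every $\epsilon>0$ and every bounded Borel set $B$, there is a bounded measurable $f:\Lambda\to[0,\infty)$ with bounded support such that $f=1$ on $B$ and $\Var\xi(f)<\epsilon$. Then $\PP$ is marking rigid.
\end{theorem}

The hypothesis is the number rigidity criterion of Ghosh and Peres \cite{GP}. Theorem \ref{thm:rigid} is proved in \cite[Theorems 1.7 and 3.5]{CG} for DPPs induced by orthogonal projections, and for regular processes in which the event $\xi_0(\Lambda)<\infty$ has probability $0$ or $1$ for every $\theta$. In Section \ref{sec:rigid} we use the same estimator as \cite{CG}. We observe that it also detects an infinite number of missing points, so that no zero--one law is needed.

\section{The conditional ensembles}\label{sec:cond}

\subsection{Preliminaries}

We use three textbook properties of the determinant of the identity plus a trace class operator $\oT$; see \cite[Chapter 3]{Simon}.
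\begin{enumerate}
\item[(F1)] The operator $1+\oT$ is invertible if and only if $\det(1+\oT)\neq0$.
\item[(F2)] (Schur's formula, a consequence of multiplicativity.) If $1+\oT$ is written in blocks and the block $P$ is invertible, then
\[
\det\begin{pmatrix}P&Q\\R&S\end{pmatrix}=\det P\,\det(S-RP^{-1}Q).
\]
The symmetric formula holds if $S$ is invertible.
\item[(F3)] (Fredholm's formula.) If $\oT$ acts on $L^2(X,\nu)$ and has normalized kernel $T$, then
\[
\det(1+\oT)=\sum_{r=0}^\infty\frac1{r!}\int_{X^r}\det T(\by,\by)\,\dx\nu^r(\by),
\]
and the series still converges with absolute values inside the integrals.
\end{enumerate}
No continuity of the kernel is needed in (F3). Indeed, inserting the singular value expansion of $T$ and using the Cauchy--Binet formula shows that the $r$-th term is $\Tr\bigwedge^r\oT$, and that it is at most $\|\oT\|_1^r/r!$ when absolute values are inserted.

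Normalization \eqref{eq:diag} is preserved by multiplying a kernel on either side by a bounded function, and by adding a product $f(x)g(y)$ of locally square integrable functions. The pointwise composition of two Hilbert--Schmidt kernels is normalized as well.

\subsection{Conditioning a general point process}

\begin{assumptions}\label{ass}
The process $\PP$ is simple, it has locally integrable correlation functions of all orders, and $\E(1+c\theta)^\xi<\infty$ for some $c>1$.
\end{assumptions}

\begin{theorem}\label{thm:ratio}
Under Assumptions \ref{ass}, the series \eqref{eq:j} converges a.e., and $0\leq j\leq\rho$ a.e. The configuration $\xi_1$ is a.s.\ finite, and its law on $m$-point configurations is $\frac1{m!}\theta^\bv j(\bv)\,\dx\mu^m(\bv)$. For $\PP_1^\theta$-a.e.\ $\bv$, we have $j(\bv)>0$, and the correlation functions of $\PP^\theta_{|\bv}$ with respect to $\mu$ are
\begin{equation}\label{eq:ratio}
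\bx\mapsto(1-\theta)^{\bx}\,\frac{j(\bv\sqcup\bx)}{j(\bv)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $Z=(1+\theta)^\xi$ and $p=\log_2(1+c)>1$. By convexity, $(1+t)^p\leq1+ct$ on $[0,1]$, so $\E Z^p<\infty$. For bounded $B$, all moments of $\xi(B)$ are finite, and H\"older's inequality gives $\E[\xi(B)^kZ]<\infty$ for all $k$. Also $\sum_{x\in\xi}\theta(x)\leq Z<\infty$ a.s., so $\xi_1$ is a.s.\ finite by the Borel--Cantelli lemma.

Let $f$ be bounded and supported in $B^k$. Expanding the product
\[
(1-\theta)^{\xi\setminus\bw}=\sum_{r=0}^\infty\frac{(-1)^r}{r!}\sum_{\by\in(\xi\setminus\bw)^{[r]}}\theta^\by
\]
and applying \eqref{eq:rho} to the tuples $\bw\sqcup\by$, we obtain
\begin{equation}\label{eq:ie}
\E\sum_{\bw\in\xi^{[k]}}f(\bw)(1-\theta)^{\xi\setminus\bw}=\int_{\Lambda^k}f(\bw)j(\bw)\,\dx\mu^k(\bw).
\end{equation}
The expanded sum, taken with absolute values, is at most $\|f\|_\infty\,\xi(B)^kZ$. This justifies the use of Fubini's theorem and shows that \eqref{eq:j} converges a.e. Comparing \eqref{eq:ie} with \eqref{eq:rho} gives $0\leq j\leq\rho$ a.e. By monotone convergence, \eqref{eq:ie} then holds for all measurable $f\geq0$.

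Now let $\bv$ be an $m$-tuple and $\bx$ an $n$-tuple with $\bv\sqcup\bx\in\xi^{[m+n]}$. Given $\xi$, the probability that the observed points are exactly those of $\bv$ is
\begin{equation}\label{eq:marks}
\theta^\bv(1-\theta)^{\xi\setminus\bv}=\theta^\bv(1-\theta)^{\bx}(1-\theta)^{\xi\setminus(\bv\sqcup\bx)}.
\end{equation}
Let $F\geq0$ be a measurable function supported on $m$-point configurations, and let $h\geq0$ be measurable on $\Lambda^n$. By \eqref{eq:marks} and \eqref{eq:ie},
\begin{equation}\label{eq:joint}
\E\Big[F(\xi_1)\sum_{\bx\in\xi_0^{[n]}}h(\bx)\Big]
=\frac1{m!}\int_{\Lambda^m}F(\bv)\,\theta^\bv\int_{\Lambda^n}h(\bx)(1-\theta)^\bx j(\bv\sqcup\bx)\,\dx\mu^n(\bx)\,\dx\mu^m(\bv).
\end{equation}
The case $n=0$ gives the law of $\xi_1$, and hence $j(\xi_1)>0$ a.s. For general $n$, since $F$ is arbitrary, \eqref{eq:joint} says that the conditional expectation of $\sum_\bx h(\bx)$ given $\xi_1=\bv$ is the integral of $h$ against \eqref{eq:ratio}. One exceptional null set serves for all $h$, because it suffices to test indicators from a countable generating $\pi$-system of bounded sets which contains a sequence exhausting $\Lambda^n$.
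\end{proof}

\subsection{Conditioning a DPP}

Assume now the hypotheses of Theorem \ref{thm:main}. Taking $B=\emptyset$ shows that $\oA$ is trace class. By \eqref{eq:rho} and (F3), we have $\E(1+2\theta)^\xi=\det(1+2\oA)<\infty$, so Assumptions \ref{ass} hold.

Trace class operators are Hilbert--Schmidt. Hence, for $\mu$-a.e.\ $w$, the functions $K(w,\cdot)$ and $K(\cdot,w)$ are square integrable against $\theta\,\dx\mu$, and locally square integrable against $\dx\mu$. We discard the other points. For a $k$-tuple $\bw$, we can then define the operator
\[
\oN(\bw)=\begin{pmatrix}K(\bw,\bw)&K(\bw,\cdot)\sqrt\theta\\-\sqrt\theta K(\cdot,\bw)&1-\oA\end{pmatrix}
\qquad\text{on }\mathbb C^k\oplus L^2(\Lambda,\mu).
\]

\begin{lemma}\label{lem:border}
We have $j(\bw)=\det\oN(\bw)$.
\end{lemma}

\begin{proof}
View $\mathbb C^k\oplus L^2(\Lambda,\mu)$ as the $L^2$ space of $\Lambda$ with $k$ new atoms $1,\dots,k$ of unit mass. The operator $\oT=\oN(\bw)-1$ is trace class, and its kernel $T$ is normalized. In (F3), the terms which repeat one of the new atoms vanish, so
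\[
\det\oN(\bw)=\sum_{r=0}^\infty\frac1{r!}\int_{\Lambda^r}\sum_{S\subset\{1,\dots,k\}}\det T(S\sqcup\by,S\sqcup\by)\,\dx\mu^r(\by).
\]
Consider the matrix of $T$ on $\{1,\dots,k\}\sqcup\by$, and add $1$ to its first $k$ diagonal entries. By multilinearity in the first $k$ rows, its determinant is the sum over $S$ above. With $D=\operatorname{diag}(\sqrt{\theta(y_i)})$, this determinant is
\[
\det\begin{pmatrix}K(\bw,\bw)&K(\bw,\by)D\\-DK(\by,\bw)&-DK(\by,\by)D\end{pmatrix}=(-1)^r\theta^\by\rho(\bw\sqcup\by).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:ratio}, $\xi_1$ is a.s.\ finite, it is empty with probability $j(\emptyset)=\det(1-\oA)$, and $\PP_1^\theta$-a.e.\ $\bv$ satisfies $0<j(\bv)\leq\det K(\bv,\bv)$. Fix such a $\bv$.

First eliminate the invertible block $K(\bv,\bv)$ from $\oN(\bv\sqcup\bx)$. By \eqref{eq:Kv}, this replaces $K$ by $K_\bv$ in all remaining blocks. Lemma \ref{lem:border} and (F2) give
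\begin{equation}\label{eq:pivot}
j(\bv\sqcup\bx)=\det K(\bv,\bv)\,
\det\begin{pmatrix}K_\bv(\bx,\bx)&K_\bv(\bx,\cdot)\sqrt\theta\\-\sqrt\theta K_\bv(\cdot,\bx)&1-\oA_\bv\end{pmatrix}.
\end{equation}
For $\bx=\emptyset$, this reads $j(\bv)=\det K(\bv,\bv)\det(1-\oA_\bv)$. Hence $\det(1-\oA_\bv)>0$, and $1-\oA_\bv$ is invertible by (F1).

Next eliminate the block $1-\oA_\bv$ from \eqref{eq:pivot}. By \eqref{eq:kernel}, its Schur complement is $K^\theta_{|\bv}(\bx,\bx)$, so
\[
j(\bv\sqcup\bx)=j(\bv)\,\det K^\theta_{|\bv}(\bx,\bx).
\]
The conditional correlation functions \eqref{eq:ratio} are therefore $(1-\theta)^\bx\det K^\theta_{|\bv}(\bx,\bx)$. They are the determinants of the kernel $(1-\theta(x))K^\theta_{|\bv}(x,y)$ of \eqref{eq:op}.

Finally, this kernel is locally trace class and normalized. Indeed, on a bounded set the first term of \eqref{eq:kernel} is a finite rank perturbation of $K$, and the second is a composition of two Hilbert--Schmidt kernels.
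\end{proof}

\begin{remark}
If $\oK$ is self-adjoint, then $0\leq\oK\leq1$ \cite[Theorem 3]{Soshnikov}, so $\oK\oM_{1_B}$ is Hilbert--Schmidt for bounded $B$. Thus $K(\cdot,w)\in L^2(\Lambda,\mu)$ for a.e.\ $w$, and $\oK_\bv$ is bounded and self-adjoint for a.e.\ $\bv$. By \eqref{eq:kernel}, $K^\theta_{|\bv}$ then defines a self-adjoint operator on $L^2(\Lambda,\mu)$, and hence also on $L^2(\Lambda,(1-\theta)\dx\mu)$.
\end{remark}

\begin{remark}
Theorems 2.4 and 2.7 of \cite{CG} also cover non-determinantal processes. Their formula for the correlation functions is Theorem \ref{thm:ratio}. Their remaining assertions are not needed above, but follow at once.

Measurability and disintegration are part of the definition of $\PP^\theta_{|\bv}$. Simplicity and the regularity condition $\E(2+\epsilon_B)^{\xi(B)}<\infty$ of \cite{CG} pass to a.e.\ conditional ensemble, because $\xi_0\subset\xi$. Lastly, let $\E_\bv$ be the expectation under the reduced Palm measure, defined by
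\[
\E\sum_{\bv\in\xi^{[m]}}\psi(\bv,\xi\setminus\bv)=\int_{\Lambda^m}\rho(\bv)\,\E_\bv\psi(\bv,\xi)\,\dx\mu^m(\bv).
\]
For $F$ as in \eqref{eq:joint} and measurable $\Phi\geq0$, formula \eqref{eq:marks} gives
\[
\E[F(\xi_1)\Phi(\xi_0)]=\frac1{m!}\int_{\Lambda^m}F(\bv)\,\theta^\bv\rho(\bv)\,\E_\bv[\Phi(\xi)(1-\theta)^\xi]\,\dx\mu^m(\bv).
\]
So $\PP^\theta_{|\bv}$ is the Palm measure reweighted by $(1-\theta)^\xi$, which is Karr's formula \cite{Karr}. The choice $\Phi(\xi)=(1-\phi)^\xi$ gives the formula of \cite{CG} for multiplicative functionals.
\end{remark}

\section{Marking rigidity}\label{sec:rigid}

The following statement does not involve the way in which points are selected for observation.

\begin{theorem}\label{thm:all}
Under the hypothesis of Theorem \ref{thm:rigid}, there is a measurable function $\ell:\mathcal N(\Lambda)\to\{0,1,\dots,\infty\}$ with the following property. For $\PP$-a.e.\ $\xi$, every decomposition $\xi=\xi_0+\xi_1$ into two configurations satisfies $\xi_0(\Lambda)=\ell(\xi_1)$.
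\end{theorem}

\begin{proof}
Let $B_n$ be the ball of radius $n$ about a fixed point. Choose $f_n$ as in the hypothesis, with $f_n=1$ on $B_n$ and $\Var\xi(f_n)<2^{-n}$, and put $c_n=\E\xi(f_n)$. The series $\sum_n(\xi(f_n)-c_n)^2$ has finite mean, so $\xi(f_n)-c_n\to0$ a.s.

Every configuration $\zeta$ satisfies $\zeta(f_n)\to\zeta(\Lambda)$. Indeed, if $\zeta$ is finite, the two are equal for large $n$. If $\zeta$ is infinite, then $\zeta(f_n)\geq\zeta(B_n)\to\infty$, because $f_n\geq0$. Hence, for a.e.\ $\xi$ and all its decompositions,
\[
c_n-\xi_1(f_n)=\xi_0(f_n)-(\xi(f_n)-c_n)\longrightarrow\xi_0(\Lambda).
\]
Define $\ell(\eta)=\lim_n(c_n-\eta(f_n))$ where this limit exists in $\{0,1,\dots,\infty\}$, and $\ell(\eta)=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
For any $\theta$, Theorem \ref{thm:all} gives $\xi_0(\Lambda)=\ell(\xi_1)$ a.s. Now condition on $\xi_1$.
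\end{proof}

\begin{remark}
For DPPs induced by orthogonal projections, \cite[Theorem 3.5(2)]{CG} adds a corollary to marking rigidity: if $\oM_{1-\theta}\oK$ is trace class, then a.e.\ conditional ensemble is induced by a finite rank projection. It is deduced there from marking rigidity, \cite[Lemma 1.11]{BQS} and \cite[Theorem 4]{Soshnikov}. We do not simplify that deduction, and none of our proofs depends on it.
\end{remark}

\end{document}
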